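\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Simple Lie Algebras of Slow Growth via Odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finitely generated simple Lie algebras of Gelfand--Kirillov dimension one need not come from curves, once the characteristic is positive or odd elements are allowed. Over every field of positive characteristic we construct continuum many such Lie algebras of linear growth. In characteristic zero we construct continuum many such Lie superalgebras. In both cases every real number $\alpha\geq 1$ occurs as the dimension of a finitely generated simple algebra. The case of ordinary Lie algebras in characteristic zero is not settled here.
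\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebras of linear growth tend to come from algebraic curves. A finitely generated associative algebra of Gelfand--Kirillov (GK) dimension one satisfies a polynomial identity \cite{SSW}, and by Bergman's gap theorem no GK dimension lies strictly between $1$ and $2$ \cite{KL}. Jordan algebras behave similarly \cite{MZ}. For Lie algebras there is no gap in general \cite{P97}, so one restricts attention to simple ones. The basic example is the Lie algebra of vector fields on a smooth complex affine curve. In the $\mathbb Z$-graded case, Mathieu's classification \cite{M} shows that there are no other complex examples of dimension one, and Kac and van de Leur \cite{KvdL} proposed a list of vector fields on supercurves as its counterpart for superalgebras. Without a grading, two questions arise.
\begin{itemize}
\item Does every finitely generated simple Lie algebra of GK dimension one consist of vector fields on a curve?
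\item Can a finitely generated simple Lie algebra have GK dimension strictly between $1$ and $2$?
\end{itemize}
We refer to \cite{GK1} for recent work on simple Lie algebras of GK dimension one.

In this paper we answer both questions for Lie algebras in positive characteristic, and for Lie superalgebras in every characteristic other than $2$, in particular over $\mathbb C$. For each real $\alpha\geq1$ we find continuum many finitely generated simple algebras of GK dimension $\alpha$ (Theorem \ref{thm:main}). None of them acts nontrivially by derivations on a finitely generated supercommutative algebra (Proposition \ref{prop:nongeometric}). Our method does not apply to ordinary Lie algebras in characteristic zero, and we prove nothing about that case.

The mechanism can be seen in one divided power series in characteristic $p$,
$$
f=\sum_{s\geq1}t^{(p^{2s}-1)}.
$$
Suppose that we differentiate $f$ at most $n$ times. The terms of degree up to about $n$ stay in a subalgebra of dimension about $n$. The remaining terms multiply to zero, because adding their exponents in base $p$ produces a carry. Hence the differential algebra generated by $f$ grows linearly. On the other hand, every term is eventually differentiated to a constant, so this algebra has no nontrivial differential ideals. In characteristic zero we replace $d/dt$ by two odd derivations of a Grassmann algebra which count in binary.

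The closest earlier constructions known to us are the self-similar algebras of Petrogradsky \cite{P06} and Shestakov--Zelmanov \cite{SZ}, the restricted Lie algebras of quasi-linear growth in \cite{P22}, and the Lie superalgebra of finite width of de Morais Costa and Petrogradsky \cite{CP}. These are positively graded, hence not simple. Our two odd derivations are those of \cite{CP}. The passage from a differentially simple ring to a simple Lie algebra is classical, see Jordan \cite{J} and Passman \cite{Pa}. Packing infinitely many elements into one generator with sparse support is a device familiar from group theory \cite{NN}. Simple associative algebras of controlled growth were constructed by Nekrashevych \cite{N}, but Bergman's theorem keeps them out of the range $1<\alpha<2$. To our knowledge, no finitely generated simple Lie algebra with $1\leq \GK<2$ was previously known in positive characteristic.

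The first part of the paper attaches a Lie algebra to a differential algebra, and describes the two counting devices, which we call odometers. The second part builds differentially simple algebras of prescribed growth from an odometer.

\medskip
\noindent\textbf{Conventions}:
\begin{itemize}
\item We fix a field $k$ and treat two settings at once.
\begin{itemize}
\item[(M)] $\operatorname{char}k=p>0$, all algebras are purely even, and $b:=p$. A \emph{truncated variable} is an even variable $y$ with $y^p=0$.
\item[(S)] $\operatorname{char}k\neq2$, all algebras are $\mathbb Z/2\mathbb Z$-graded, and $b:=2$. A \emph{truncated variable} is an odd variable.
\end{itemize}
In (S), the words commutative, derivation, Lie algebra and ideal are understood in the super sense, and generators have a definite parity. Signs which play no role are written $\pm$.
\item If a Lie algebra $L$ is generated by a finite set, then $L_n$ denotes the span of the Lie words of length at most $n$ in that set, and
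$$
\GK L:=\limsup_{n\to\infty}\frac{\log\dim L_n}{\log n}.
$$
This does not depend on the generating set.
\end{itemize}

\section{Differential algebras and odometers}

We first reduce the problem to a problem about commutative algebras. We use a variant of the construction in \cite{J,Pa} with two auxiliary variables, which makes finite generation and growth easy to read off.

\subsection{The Lie algebra of a differential algebra}

Let $T$ be the commutative algebra on two truncated variables $y_1,y_2$, and let
$$
W:=\Der T=T\pa_1\oplus T\pa_2,\qquad \pa_i:=\pa/\pa y_i .
$$
Then $\dim T=b^2$ and $\dim W=2b^2$. The following fact is classical.

\begin{lem}\label{lem:W}
The Lie algebra $W$ is simple. Moreover $[W,W]=W$ and $W(T)=T$.
\end{lem}

\begin{proof}
The operators $\ad\pa_i$ differentiate coefficients. So a nonzero ideal contains a nonzero element $c_1\pa_1+c_2\pa_2$ with $c_i\in k$. Bracketing with the elements $y_i\pa_j$ shows that it contains $\pa_1$ and $\pa_2$. It therefore contains $m\pa_j$ for every monomial $m$ other than $m_0:=(y_1y_2)^{b-1}$. In particular it contains $y_i\pa_i$. It also contains $m_0\pa_j$, since
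$$
[y_i\pa_i,m_0\pa_j]=(b-1)m_0\pa_j\qquad (i\neq j)
$$
and $b-1\neq0$ in $k$. Thus $W$ is simple, and it is not abelian. Finally, $m=(m\pa_1)(y_1)$ for every $m\in T$.
\end{proof}

\begin{defn}
A \emph{differential algebra} is a triple $(A,\mc X,\mc F)$ where
\begin{itemize}
\item[(1)] $A$ is a unital commutative algebra and $\mc X$ is a finite set of derivations of $A$;
\item[(2)] $\mc F\subset A$ is a finite set such that the elements
$$
X_1\cdots X_jF,\qquad j\geq0,\quad X_i\in\mc X,\quad F\in\mc F,
$$
generate $A$ as a unital algebra.
\end{itemize}
It is \emph{differentially simple} if $0$ and $A$ are its only ideals stable under $\mc X$.
\end{defn}

We give $X_1\cdots X_jF$ the length $j+1$. Let $A_n$ be the span of the products of such elements of total length at most $n$, with $A_0=k$. Let $R\subset\Der A$ be the Lie algebra generated by $\mc X$, and let $R_n$ be the span of the Lie words of length at most $n$. Then
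\begin{equation}\label{eq:filtration}
A_iA_j\subset A_{i+j},\qquad R_i(A_j)\subset A_{i+j},\qquad [R_i,R_j]\subset R_{i+j}.
\end{equation}
The $A$-module $AR\subset\Der A$ is a Lie subalgebra, because
\begin{equation}\label{eq:AR}
[aY,a'Y']=aY(a')Y'\pm a'Y'(a)Y\pm aa'[Y,Y'].
\end{equation}

\begin{defn}
The \emph{Lie algebra of} $(A,\mc X,\mc F)$ is
$$
L(A):=(A\otimes W)\oplus(T\otimes AR)\ \subset\ \Der(A\otimes T).
$$
\end{defn}

The sum is direct because the first summand kills $A$ and the second kills $T$. We drop the tensor signs from now on. For $a,a'\in A$, $w,w'\in W$, $m,m'\in T$ and $Y,Y'\in AR$, the brackets are
\begin{equation}\label{eq:brackets}
\begin{aligned}
{}[aw,a'w']&=\pm aa'[w,w'],\\
[mY,aw]&=\pm mY(a)w\pm a\,w(m)Y,\\
[mY,m'Y']&=\pm mm'[Y,Y'].
\end{aligned}
\end{equation}
In particular $[Y,aw]=Y(a)w$, and $[aW,a'W]=aa'W$ by Lemma \ref{lem:W}.

\begin{prop}\label{prop:growth}
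The Lie algebra $L=L(A)$ is generated by the finitely many elements
\begin{equation}\label{eq:generators}
w,\qquad Fw,\qquad mX,
\end{equation}
where $F\in\mc F$, $X\in\mc X$, and $w,m$ run over the monomial bases of $W,T$. With respect to these generators,
$$
A_nW\ \subset\ L_n\ \subset\ A_nW+TA_nR_n\qquad(n\geq1).
$$
\end{prop}

\begin{proof}
Let $M$ be the subalgebra generated by \eqref{eq:generators}, with its filtration $M_n$ by length. The formula $[X,aw]=X(a)w$ gives $(X_1\cdots X_jF)W\subset M_{j+1}$. The formula $[aW,a'W]=aa'W$ then gives $A_nW\subset M_n$. Hence $AW\subset M$.

The last line of \eqref{eq:brackets} gives $TR\subset M$. The middle line now gives $a\,w(m)Y\in M$ for all $a\in A$ and $Y\in R$. Since $W(T)=T$, we conclude that $M=L$.

For the upper bound, put $\mc L_n:=A_nW+\sum_{i+j=n}TA_iR_j$. The generators lie in $\mc L_1$. By \eqref{eq:filtration}--\eqref{eq:brackets} we have $[\mc L_i,\mc L_j]\subset\mc L_{i+j}$. So $L_n\subset\mc L_n$.
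\end{proof}

\subsection{Simplicity}

\begin{prop}\label{prop:simple}
If $A$ is differentially simple, then $L(A)$ is simple.
\end{prop}

\begin{proof}
Let $I$ be a nonzero ideal. Applying $\ad\pa_1$ and $\ad\pa_2$, we find in $I$ a nonzero element of definite parity which does not depend on $y_1,y_2$. Write it as
$$
Y+a_1\pa_1+a_2\pa_2,\qquad Y\in AR,\quad a_i\in A.
$$
Its bracket with $y_i\pa_i$ is $\pm a_i\pa_i$. If $a_1=a_2=0$, then $Y\neq0$, and $[Y,a\pa_1]=Y(a)\pa_1$ is nonzero for some $a\in A$. In every case $I$ contains an element $a\pa_i$ with $a\neq0$ of definite parity.

The set $\{w\in W\mid aw\in I\}$ is a nonzero ideal of $W$. So $aW\subset I$ by Lemma \ref{lem:W}, and
$$
J:=\{a'\in A\mid a'W\subset I\}
$$
is nonzero. It is an ideal of $A$ because $[a'W,a''W]=a'a''W$. It is stable under $\mc X$ because $[X,a'w]=X(a')w$. Therefore $J=A$, that is, $AW\subset I$. Finally $[w,mY]=w(m)Y$ and $W(T)=T$, so $TAR\subset I$ as well.
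\end{proof}

\subsection{Odometers}

Let
$$
\mc Q:=\{b^{2s}\mid s\geq1\}.
$$
We now isolate the properties of counting in base $b$ that we need.

\begin{defn}\label{defn:odometer}
Let $O=\bigoplus_{a\geq0}k\,e_a$ be a graded commutative algebra, where $e_0=1$ and $e_a$ has degree $a$ and a definite parity. Let $\mc V$ be a finite set of derivations of $O$, each of degree $-1$ or $-2$. We call $(O,\mc V)$ an \emph{odometer} if the following hold for all $q,r,r'\in\mc Q$ with $r,r'>q$.
\begin{itemize}
\item[(1)] $O_q:=\Span\{e_a\mid a<q\}$ is a subalgebra, $e_{q-1}$ is even, and
$$
e_{r-1}=e_{q-1}e_{r-q},\qquad e_{r-q}\,e_{r'-q}=0.
$$
\item[(2)] If $X\in\mc V$ and $q/2\leq a<q$, then $e_a\,X(e_{r-q})=0$.
\item[(3)] For each $a\geq0$ there is an integer linear combination $u_a$ of words in $\mc V$, each of degree $-a$, such that $u_ae_a=\pm1$ and
$$
u_ae_{q-1}=\pm e_{q-1-a}\quad\text{for all }q\in\mc Q\text{ with }q>a.
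$$
\item[(4)] There are $\nu(q)\leq\log_2q$ derivations whose $O_q$-span contains every Lie word in $\mc V$ of length at most $q/8$.
\end{itemize}
\end{defn}

A word of degree $-a$ has length at most $a$. If $u$ is a linear combination of words in $\mc V$, we write $\ad u$ for the result of replacing each letter $X$ by $\ad X$.

\begin{eg}[Divided powers]\label{eg:M}
In setting (M), let $O$ be the divided power algebra, with $e_a=t^{(a)}$ and
$$
t^{(a)}t^{(c)}=\binom{a+c}{a}t^{(a+c)}.
$$
Let $\mc V=\{\pa\}$, where $\pa t^{(a)}=t^{(a-1)}$. By Lucas' theorem, $t^{(a)}t^{(c)}=0$ exactly when adding $a$ and $c$ in base $p$ produces a carry.

It follows that $O_q$ is a subalgebra. Lucas' theorem also gives $\binom{r-1}{q-1}\equiv1\pmod p$. The numbers $r-q$ and $r'-q$ both have the digit $p-1$ in the position of $q$, so their sum has a carry. This proves (1). All digits of $r-q-1$ below the position of $q$ equal $p-1$, so adding any $a$ with $0<a<q$ produces a carry. This proves (2). Condition (3) holds with $u_a=\pa^a$, and (4) holds with $\nu(q)=1$.
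\end{eg}

\begin{eg}[Grassmann algebra]\label{eg:S}
In setting (S), let $O$ be the Grassmann algebra on $x_0,x_1,\dots$, with $\deg x_j=2^j$. For $a=2^{j_1}+\cdots+2^{j_h}$ with $j_1<\cdots<j_h$, put $e_a:=x_{j_1}\cdots x_{j_h}$. Following \cite{CP}, consider the odd derivations
$$
v_i:=\sum_{h\geq0}x_ix_{i+1}\cdots x_{i+2h-1}\,\pa_{x_{i+2h}}
=\pa_{x_i}+x_ix_{i+1}v_{i+2}.
$$
The derivation $v_i$ has degree $-2^i$, and it involves only the variables of index at least $i$. We claim that $\mc V=\{v_0,v_1\}$ makes $O$ an odometer.

We will use the relations
\begin{equation}\label{eq:pivot}
[v_i,v_i]=2x_{i+1}v_{i+2},\qquad
[v_i,v_{i+1}]=-x_iv_{i+2},\qquad
[v_i,[v_i,v_{i+1}]]=-v_{i+2}.
\end{equation}
They appear in \cite{CP}, and we recall why they hold. The first follows from $(x_ix_{i+1})^2=0$. For the second we have
$$
[v_i,v_{i+1}]=v_{i+1}(x_ix_{i+1})v_{i+2}+x_ix_{i+1}[v_{i+2},v_{i+1}],
$$
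and the last term vanishes because $[v_{i+2},v_{i+1}]$ is a multiple of $x_{i+1}$. For the third we have $[v_i,x_iv_{i+2}]=v_{i+2}-x_i[v_i,v_{i+2}]$, and $[v_i,v_{i+2}]$ is a multiple of $x_i$.

Write $q=2^l$, so that $l\geq2$ is even. Then $O_q$ is the Grassmann algebra on $x_0,\dots,x_{l-1}$. We have $e_{q-1}=x_0\cdots x_{l-1}$, and $e_{r-q}=x_l\cdots x_{l'-1}$ for $r=2^{l'}$. This gives (1).

If $q/2\leq a<q$, then $e_a$ is a multiple of $x_{l-1}$. So is $v_i(x_j)$ whenever $i\leq1$ and $j\geq l$. This gives (2).

On a monomial containing $x_j$, the derivation $v_j$ acts as $\pa_{x_j}$. By \eqref{eq:pivot}, each $v_j$ is up to sign a Lie word in $v_0,v_1$. So (3) holds with $u_a=v_{j_h}\cdots v_{j_1}$.

For (4), let $P$ be the span of the derivations $e_av_j$ with $a<\frac34\,2^j$. It contains $v_0$ and $v_1$. We check that it is stable under $\ad v_i$ for $i=0,1$. We have
$$
[v_i,e_av_j]=v_i(e_a)v_j\pm e_a[v_i,v_j],
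$$
and the first term lies in $P$ because $v_i$ lowers degrees. If $j<i$, then $j=a=0$ and the second term is $\pm x_0v_2\in P$. If $j\geq i$, choose $m\in\{j-1,j\}$ with $m\equiv i\pmod2$. The difference $v_i-x_i\cdots x_{m-1}v_m$ involves only variables of index less than $j$. Hence
$$
[v_i,v_j]=x_i\cdots x_{m-1}[v_m,v_j].
$$
By \eqref{eq:pivot}, $e_a[v_i,v_j]$ is therefore a scalar multiple of $e_cv_{j+1}$ or of $e_cx_{j+1}v_{j+2}$, with $c<2^j$. Both lie in $P$.

Thus $P$ contains every Lie word in $v_0,v_1$. A word of length at most $q/8$ is homogeneous of degree at least $-q/4$. It is a combination of elements $e_av_j\in P$ of that degree, and these satisfy
$$
2^j/4<2^j-a\leq q/4.
$$
So $j<l$ and $a<q$. This proves (4) with the derivations $v_0,\dots,v_{l-1}$, and $\nu(q)=\log_2q$.
\end{eg}

\section{Simple Lie algebras of slow growth}

In this section we construct the simple algebras and compare them with Lie algebras of vector fields. Throughout, $(O,\mc V)$ is the odometer of Example \ref{eg:M} in setting (M), and that of Example \ref{eg:S} in setting (S).

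\subsection{Simple Lie algebras via lacunary series}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $k$ be a field and let $\alpha\geq1$ be a real number.
\begin{itemize}
\item[(1)] If $\operatorname{char}k>0$, there are continuum many pairwise non-isomorphic finitely generated simple Lie algebras over $k$ of GK dimension $\alpha$. For $\alpha=1$ they can be chosen with $\dim L_n=O(n)$.
\item[(2)] If $\operatorname{char}k\neq2$, there are continuum many pairwise non-isomorphic finitely generated simple Lie superalgebras over $k$ of GK dimension $\alpha$. For $\alpha=1$ they can be chosen with $\dim L_n=O(n\log n)$.
\end{itemize}
\end{thm}

The proof is completed in Subsection \ref{sec:proof}. The algebras depend on an integer $d\geq0$ and an infinite set $S\subset\mc Q$. Let $Z$ be the commutative algebra on truncated variables
$$
z_{i,r},\qquad 1\leq i\leq d,\quad r\in S,
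$$
and write $\pa_{i,r}:=\pa/\pa z_{i,r}$. We place $Z$ in degree zero and complete $O\otimes Z$ with respect to the degree:
$$
\widehat A:=\prod_{a\geq0}e_aZ .
$$
The derivations in $\mc V$ act on $\widehat A$ termwise and kill $Z$. For $1\leq i\leq d$, define
$$
F_0:=\sum_{r\in S}e_{r-1},\qquad
F_i:=\sum_{r\in S}e_{r-1}z_{i,r},\qquad
D_i:=\sum_{r\in S}e_{r-1}\pa_{i,r}.
$$
Each of these has a definite parity, since every $e_{r-1}$ is even.

\begin{defn}
Put $\mc X:=\mc V\cup\{D_1,\dots,D_d\}$ and $\mc F:=\{F_0,\dots,F_d\}$. Let $A$ be the smallest unital subalgebra of $\widehat A$ which contains $\mc F$ and is stable under $\mc X$. We write
$$
L(d,S):=L(A).
$$
\end{defn}

By Proposition \ref{prop:growth}, $L(d,S)$ is finitely generated. The case of GK dimension one needs only $d=0$, where there are no variables $z_{i,r}$.

We will use two facts about derivations of the form $\sum_rc_r\pa_{i,r}$, where the $c_r\in O$ are homogeneous and their degrees tend to infinity. Any two of them commute, and
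\begin{equation}\label{eq:adD}
\Big[X,\sum_rc_r\pa_{i,r}\Big]=\sum_rX(c_r)\pa_{i,r}\qquad(X\in\mc V).
\end{equation}

\subsection{Growth}

For $q\in\mc Q$, let $\sigma(q)$ be the number of $r\in S$ with $r\leq q$.

\begin{prop}\label{prop:upper}
Let $n\geq1$, and let $q\in\mc Q$ satisfy $q\geq8n$. Then $A_n$ is contained in a subalgebra $B\subset\widehat A$ with
$$
\dim B\leq(d+2)\,q\,b^{d\sigma(q)}.
$$
Moreover,
$$
\dim A_nR_n\leq\big(\nu(q)+d\sigma(q)+d\big)\dim B.
$$
\end{prop}

\begin{proof}
Let $K$ be the subalgebra generated by $O_q$ and the $z_{i,r}$ with $r\leq q$. It has dimension $q\,b^{d\sigma(q)}$, and it is stable under $\mc V$ because $\mc V$ lowers degrees. Consider the tails
$$
\gamma_0:=\sum_{r>q}e_{r-q},\qquad
\gamma_i:=\sum_{r>q}e_{r-q}z_{i,r},\qquad
\delta_i:=\sum_{r>q}e_{r-q}\pa_{i,r},
$$
where $r$ runs over $S$. Condition (1) of Definition \ref{defn:odometer} gives $\gamma_i\gamma_j=0$ and $\delta_i(\gamma_j)=0$. Hence
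$$
B:=K+K\gamma_0+\cdots+K\gamma_d
$$
is a subalgebra, and it satisfies the required bound. The derivations $\delta_i$ kill $B$. The derivations $\pa_{i,r}$ with $r\leq q$ preserve $K$ and kill every $\gamma_j$. So $B$ is stable under
$$
\mathfrak d:=\sum_{i=1}^d\Big(O_q\delta_i+\sum_{r\leq q}O_q\pa_{i,r}\Big).
$$

Condition (1) also gives
$$
F_i\in K+e_{q-1}\gamma_i,\qquad
D_i\in\sum_{r\leq q}O_q\pa_{i,r}+e_{q-1}\delta_i .
$$
Let $u$ be a word in $\mc V$ of length at most $n$. As we apply its letters to $e_{q-1}$ one at a time, the degree stays at least $q-1-2n\geq q/2$. By condition (2) and the Leibniz rule,
$$
u(e_{q-1}e_{r-q})=u(e_{q-1})\,e_{r-q}\qquad(r>q).
$$
Together with \eqref{eq:adD}, this shows that
\begin{equation}\label{eq:short}
uF_i\in B,\qquad(\ad u)D_i\in\mathfrak d .
\end{equation}

Now take a word in $\mc X$ of length at most $n$, and commute its letters from $\mc V$ to the right. The result is a linear combination of operators $E_1\cdots E_h\,u$. Here each $E_j$ has the form $(\ad u')D_i$, and $u,u'$ are words in $\mc V$ of length at most $n$. By \eqref{eq:short}, such an operator sends $\mc F$ into $B$. Since $B$ is a subalgebra, $A_n\subset B$.

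Finally, consider a Lie word in $\mc X$ of length at most $n$. If it contains two or more of the letters $D_i$, it vanishes. If it contains exactly one, it lies in $\mathfrak d$ by \eqref{eq:short}. If it contains none, it lies in the $O_q$-span of the $\nu(q)$ derivations of condition (4). So every element of $A_nR_n$ is the restriction to $A$ of an element in the $B$-span of $\nu(q)+d\sigma(q)+d$ fixed derivations.
\end{proof}

\begin{prop}\label{prop:lower}
Let $C:=1+2db$. For every $q\in S$,
$$
\dim A_{Cq}\geq\frac q3\,b^{d\sigma(q)}.
$$
\end{prop}

\begin{proof}
We use condition (3). For $r\in S$, the element $\zeta_{i,r}:=u_{r-1}F_i$ lies in $A_r$, and its component of degree zero is $\pm z_{i,r}$.

Let $q/2\leq a<q$. Every $r\in S$ below $q$ satisfies $r\leq q/4$, so $u_a$ kills $e_{r-1}$. Hence $u_aF_0\in A_q$ has lowest component $\pm e_{q-1-a}$. Consider the products
$$
(u_aF_0)\prod_{i=1}^d\ \prod_{r\in S,\ r\leq q}\zeta_{i,r}^{\,m_{i,r}},
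\qquad q/2\leq a<q,\quad 0\leq m_{i,r}<b.
$$
They lie in $A_{Cq}$, because $\sum_{r\in S,\,r\leq q}r\leq2q$. Their lowest components are the distinct basis elements $\pm e_{q-1-a}\prod z_{i,r}^{m_{i,r}}$ of $O\otimes Z$. So the products are linearly independent, and there are at least $\frac q3\,b^{d\sigma(q)}$ of them.
\end{proof}

\subsection{Differential simplicity and the main theorem}\label{sec:proof}

\begin{prop}\label{prop:diffsimple}
An element of $A$ whose component of degree zero equals $1$ is invertible in $A$. The differential algebra $A$ is differentially simple.
\end{prop}

\begin{proof}
Let $c$ be such an element. Comparing lowest components shows that multiplication by $c$ is injective on $\widehat A$. By Proposition \ref{prop:upper}, the subalgebra $k[c]\subset A$ is finite-dimensional. So multiplication by $c$ is bijective on $k[c]$, and $c$ is invertible.

Let $J$ be a nonzero ideal of $A$ stable under $\mc X$. Take a nonzero element $\sum_ae_ac_a$ of $J$, with $c_a\in Z$, and choose $a$ with $c_a\neq0$. Applying $u_a$ gives an element of $J$ whose component of degree zero is nonzero.

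By \eqref{eq:adD} and condition (3), for $r\in S$ the Lie algebra $R$ contains
$$
(\ad u_{r-1})D_i=\sum_{r'\in S,\ r'\geq r}\pm e_{r'-r}\,\pa_{i,r'} .
$$
This derivation preserves $J$, and it acts on components of degree zero as $\pm\pa_{i,r}$. Any nonzero element of $Z$ can be differentiated to a nonzero constant, since all exponents are less than $b$. So $J$ contains an element whose component of degree zero is $1$, and $J=A$.
\end{proof}

\begin{prop}\label{prop:countable}
Fix $d$. Each isomorphism class contains $L(d,S)$ for at most countably many sets $S$.
\end{prop}

\begin{proof}
The generators \eqref{eq:generators} are indexed by a finite set which does not depend on $S$. We first show that the relations with integer coefficients among them determine $S$. For $q\in\mc Q$, put
$$
c_q:=u_{q-1}F_0=\sum_{r\in S,\ r\geq q}\pm e_{r-q}.
$$
If $q\in S$, then $c_q^2$ has constant term $1$. If $q\notin S$, then $c_q^2=0$ by condition (1). Moreover,
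$$
\big[(\ad u_{q-1})(F_0\pa_1),\ (\ad u_{q-1})(F_0y_1\pa_1)\big]=\pm c_q^2\,\pa_1 .
$$
The left side is a Lie polynomial in the generators, with integer coefficients which do not depend on $S$. It vanishes exactly when $q\notin S$.

Now let $L$ be any Lie algebra of countable dimension, and fix a basis. The structure constants lie in a countable subfield $k_0\subset k$. A finite tuple of elements of $L$ is given by a finite set of basis vectors and a point $\xi\in k^N$. The relations with integer coefficients that the tuple satisfies depend only on this finite set and on the ideal of polynomials over $k_0$ which vanish at $\xi$. By Hilbert's basis theorem there are only countably many such ideals. So the finite tuples in $L$ realize only countably many sets of relations, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use setting (M) for part (1) and setting (S) for part (2). By Propositions \ref{prop:growth}, \ref{prop:simple} and \ref{prop:diffsimple}, the algebra $L=L(d,S)$ is finitely generated and simple.

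Choose $d\geq0$ and $\theta\in[0,1]$ with $\alpha=1+d\theta/2$, taking $d=0$ if $\alpha=1$. Let $\Sigma$ be an infinite set of positive integers of density $\theta$, and put $S:=\{b^{2s}\mid s\in\Sigma\}$. As $q\to\infty$ in $\mc Q$, we have
$$
q\,b^{d\sigma(q)}=q^{\alpha+o(1)}.
$$

Given $n$, let $q$ be the least element of $\mc Q$ with $q\geq8n$. Then $q\leq8b^2n$. Propositions \ref{prop:growth} and \ref{prop:upper} give
\begin{equation}\label{eq:final}
\dim L_n\leq b^2\big(2+\nu(q)+d\sigma(q)+d\big)(d+2)\,q\,b^{d\sigma(q)}.
\end{equation}
Both $\nu(q)$ and $\sigma(q)$ are at most $\log_2q$, so $\GK L\leq\alpha$. Propositions \ref{prop:growth} and \ref{prop:lower} give $\dim L_{Cq}\geq q^{\alpha+o(1)}$ along the infinite set $S$. Hence $\GK L=\alpha$.

For $d=0$, the bound \eqref{eq:final} is $O(n)$ in setting (M), where $\nu(q)=1$. It is $O(n\log n)$ in setting (S).

There are continuum many choices of $\Sigma$, since we may change it arbitrarily on a fixed infinite set of density zero while keeping it infinite. By Proposition \ref{prop:countable}, they give continuum many isomorphism classes.
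\end{proof}

\subsection{Comparison with vector fields}

It remains to show that our algebras are not Lie algebras of vector fields in disguise. We use one classical result \cite{R}: the Lie algebra $\Der k[t_1,\dots,t_m]$ satisfies a nontrivial polynomial identity, namely the standard Lie identity of degree $m^2+2m+2$.

\begin{prop}\label{prop:nongeometric}
Let $C$ be a finitely generated commutative algebra. Every homomorphism $L(d,S)\to\Der C$ is zero. In setting (S), the even part of $L(d,S)$ contains $\gl_n(k)$ for every $n$, and satisfies no polynomial identity.
\end{prop}

\begin{proof}
Consider setting (M) first. Let $\mathfrak m$ be a maximal ideal of $C$, and let $h\geq1$. The ideal generated by the $p^h$-th powers of the elements of $\mathfrak m$ has finite codimension and is stable under all derivations. Since $L(d,S)$ is simple and infinite-dimensional, it acts by zero on the quotient. By Krull's intersection theorem, these ideals intersect in zero as $\mathfrak m$ and $h$ vary. So $L(d,S)$ acts by zero on $C$.

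Now consider setting (S). For each $j\geq0$, the algebra $A$ contains
$$
f_j:=v_{j-1}\cdots v_0F_0=\sum_{l\geq j,\ 2^l\in S}x_j\cdots x_{l-1}.
$$
Let $l>j$ be minimal with $2^l\in S$. Up to an additive constant, $f_j$ equals $x_j\cdots x_{l-1}f_l$. By Proposition \ref{prop:diffsimple}, $f_l$ is invertible in $A$. Hence $x_j\cdots x_{l-1}\in A$, and applying $v_{j+1},\dots,v_{l-1}$ gives $x_j\in A$. It follows that
$$
\pa_{x_j}=v_j-x_jx_{j+1}v_{j+2}\in AR .
$$
The elements $x_i\pa_{x_j}$ with $i,j<n$ therefore span a copy of $\gl_n(k)$ in the even part of $L(d,S)$. No nonzero Lie polynomial vanishes on every $\gl_n(k)$, because the free Lie algebra embeds in the free associative algebra, which is residually finite-dimensional.

Write $C$ as a quotient of $P:=k[t_1,\dots,t_m]\otimes\Lambda(\theta_1,\dots,\theta_N)$. Every derivation of $C$ lifts to $P$, so $\Der C$ is a subquotient of $\Der P$. Grade the even part of $\Der P$ by the degree in the $\theta_i$. The components of positive degree form a nilpotent ideal, and the quotient is
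$$
\Der k[t_1,\dots,t_m]\ltimes\gl_N\big(k[t_1,\dots,t_m]\big).
$$
Both factors satisfy polynomial identities, and this property is preserved by extensions. So the even part of $\Der C$ satisfies a polynomial identity. A homomorphism $L(d,S)\to\Der C$ is therefore not injective, and by simplicity it is zero.
\end{proof}

\begin{rmk}
The proof depends on $A$ being differentially simple and, at the same time, a union of finite-dimensional algebras with many nilpotent elements. In a purely even commutative algebra of characteristic zero, every derivation preserves the nilradical. This is why the construction says nothing about ordinary Lie algebras in characteristic zero.
\end{rmk}

The table lists the ingredients and the results in the two settings.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
 & Lie algebras, $\operatorname{char}k=p$ & Lie superalgebras, $\operatorname{char}k\neq2$\\
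\hline
odometer & divided powers, $\pa$ & Grassmann algebra, $v_0,v_1$\\
\hline
$F_0$ & $\sum_{r\in S}t^{(r-1)}$ & $\sum_{2^l\in S}x_0x_1\cdots x_{l-1}$\\
\hline
growth for $d=0$ & $O(n)$ & $O(n\log n)$\\
\hline
GK dimensions & all of $[1,\infty)$ & all of $[1,\infty)$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{CP} O.~A. de Morais Costa and V. Petrogradsky, \emph{Fractal just infinite nil Lie superalgebra of finite width}, J. Algebra \textbf{504} (2018).

\bibitem{J} D.~A. Jordan, \emph{On the ideals of a Lie algebra of derivations}, J. London Math. Soc. (2) \textbf{33} (1986).

\bibitem{KvdL} V.~G. Kac and J.~W. van de Leur, \emph{On classification of superconformal algebras}, in: Strings '88, World Scientific, 1989.

\bibitem{KL} G.~R. Krause and T.~H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

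\bibitem{MZ} C. Mart\'inez and E. Zelmanov, \emph{Jordan algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{180} (1996).

\bibitem{M} O. Mathieu, \emph{Classification of simple graded Lie algebras of finite growth}, Invent. Math. \textbf{108} (1992).

\bibitem{N} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. \textbf{26} (2016).

\bibitem{NN} B.~H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959).

\bibitem{Pa} D.~S. Passman, \emph{Simple Lie algebras of Witt type}, J. Algebra \textbf{206} (1998).

\bibitem{P97} V. Petrogradsky, \emph{On Lie algebras with nonintegral $q$-dimensions}, Proc. Amer. Math. Soc. \textbf{125} (1997).

\bibitem{P06} V. Petrogradsky, \emph{Examples of self-iterating Lie algebras}, J. Algebra \textbf{302} (2006).

\bibitem{P22} V. Petrogradsky, \emph{Clover nil restricted Lie algebras of quasi-linear growth}, J. Algebra Appl. \textbf{21} (2022).

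\bibitem{R} Yu.~P. Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. \textbf{138}, Amer. Math. Soc., 1994.

\bibitem{SZ} I.~P. Shestakov and E. Zelmanov, \emph{Some examples of nil Lie algebras}, J. Eur. Math. Soc. \textbf{10} (2008).

\bibitem{SSW} L.~W. Small, J.~T. Stafford and R.~B. Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985).

\bibitem{GK1} \emph{On simple Lie algebras of GK-dimension one}, preprint, arXiv:2612.48864.

\end{thebibliography}

\end{document}
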